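# Gravitational-wave tests of tensor-scalar gravity for an arbitrary equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

The scalar dipole radiation of a compact binary is governed by the effective couplings $\alpha_A$ of its members. Comparisons between gravitational-wave, pulsar and solar-system tests have relied on computing $\alpha_A$ for selected equations of state. We bound it analytically, in the full nonlinear theory, for every static spherical fluid star with non-negative density and pressure. In the quadratic theories with $-14/5\le\beta_0\le0$ we prove $|\alpha_A|\le\mathcal K|\alpha_0|$, where $\alpha_0$ is the weak-field coupling and $\mathcal K$ is an explicit algebraic function of $\beta_0$. One can take $\mathcal K=1$ exactly when $\beta_0\ge-1$, and $\mathcal K(\beta_0=-2)<1.32$. The theorem holds for general coupling functions. It extends to more negative $\beta_0$ under a condition on the central redshift, and to positive $\beta_0$ under a condition on the trace of the stress tensor. Existing Cassini and pulsar data then put a ceiling on the dipole radiation of inspiralling binaries, whatever the equation of state.

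## I. Introduction

Gravitational-wave detectors and radio pulsars both test the gravity of neutron stars, but they observe different stars. To compare their probing power one must know how the coupling of a star to an additional field depends on its mass and on its poorly known interior.

We consider tensor-scalar theories [1,2] in which matter couples to the metric $A^2(\varphi)g^*_{\mu\nu}$. We write

$$
\alpha(\varphi)=\frac{d\ln A}{d\varphi},\qquad \beta(\varphi)=\frac{d\alpha}{d\varphi},\tag{1.1}
$$

and denote by $\alpha_0,\beta_0$ their values at spatial infinity. In the quadratic theories, $A=\exp(\frac12\beta_0\varphi^2)$, the function $\beta$ is constant. A star of mass $m_A$ generates the field $\varphi=\varphi_0-\alpha_Am_A/r+\dots$, in units $G_*=c=1$. Strong-field effects can make $\alpha_A/\alpha_0$ arbitrarily large. For the usual equations of state this spontaneous scalarization [2] requires $\beta_0\lesssim-4.35$ [3], or a positive $\beta_0$ together with a core in which the pressure exceeds a third of the energy density [4].

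Damour and Esposito-Farèse [5], extending an analysis of Will [6], compared the two kinds of tests in the plane $(\alpha_0,\beta_0)$. Using four equations of state and two fiducial binaries, they found that LIGO/Virgo would not compete with the data already available. Later studies enlarged the sample of equations of state. They found a window of masses open to gravitational-wave detectors [7], and then constrained it with more pulsars [8,9]. The couplings $\alpha_A$ have been tabulated and fitted [10]. The closest analytic works are those of Horbatsch and Burgess [11], who expand in the weak coupling and treat model stars, and of Yagi and Stepniczka [12], who resum expansions in the compactness for two density profiles and find an approximately universal relation to the binding energy.

All these results depend on a choice of stellar models. To our knowledge no published bound limits the amplification $\alpha_A/\alpha_0$, for $\beta_0\neq0$, over all stars. The present work goes beyond them in three respects:

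1. The equation of state and the mass are arbitrary, and stability is not assumed.
2. The coupling function is general, and the back-reaction of the scalar field is included exactly.
3. The results are proved inequalities, with an optimal threshold at $\beta_0=-1$.

The method adapts the comparison arguments that Bondi, Andréasson, and Karageorgis and Stalker [13] used to bound $m/r$ in general relativity. Bounds on $m/r$ in tensor-scalar gravity were studied in Ref. [14].

Section II states and proves the theorem. Section III applies it to inspiralling binaries, and Sec. IV combines it with present data. Section V gives our conclusions. Appendix A proves three elementary inequalities, and Appendix B treats several scalar fields.

## II. Scalar couplings of stars with an arbitrary equation of state

### A. Field equations

The Einstein-frame equations are [1]

$$
R^*_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+8\pi\left(T_{\mu\nu}-\tfrac12Tg^*_{\mu\nu}\right),\qquad \Box^*\varphi=-4\pi\alpha(\varphi)T .
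$$

We assume that $\ln A$ is $C^2$. By a *star* we mean an asymptotically flat solution with a regular centre,

$$
ds_*^2=-N^2dt^2+d\ell^2+r^2d\Omega^2,\qquad N=e^{\Phi},\qquad \Phi(\infty)=0,
$$

whose source is a perfect fluid of compact support. The energy density $\epsilon\ge0$ is bounded and piecewise continuous. The pressure $p\ge0$ is continuous, and positive at the centre. No relation between $\epsilon$ and $p$ is assumed. We write $Z_s$ and $Z_c$ for the values of $-\Phi=\ln(1+z)$ at the surface and at the centre, $z$ being the Einstein-frame redshift.

Let a prime denote $r\,d/d\ell$, and set

$$
s=\frac{dr}{d\ell},\quad w=\Phi',\quad y=\varphi',\quad u=4\pi r^2\epsilon,\quad v=4\pi r^2p .
$$

The field equations read

$$
\begin{aligned}
s'&=\tfrac12(1-s^2)-u-\tfrac12y^2,\\
w'&=-(s+w)w+u+3v,\\
y'&=-(s+w)y+\alpha\,(u-3v),\\
s^2+2sw&=1+2v+y^2 .
\end{aligned}\tag{2.1}
$$

The last equation prevents $s$ from vanishing. The first gives $[r(1-s^2)]'=rs(2u+y^2)$. Hence $0<s\le1$.

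The second equation says that the Komar mass $Q=Nrw$ obeys $Q'=Nr(u+3v)$. Hence $w>0$ away from the centre, and $Q=m_A$ outside the star.

We can therefore define $\theta>0$, $q$ and $n$ by

$$
\cosh\theta=s+w,\qquad q=\sinh\theta,\qquad n=w/q .
$$

Equations (2.1) imply

$$
q^2=w^2+y^2+2v,\qquad \theta'=\frac{4v}{q}-q .\tag{2.2}
$$

Together with $s\le1$, that is $w\ge\cosh\theta-1$, this gives

$$
\tanh\frac\theta2\le n\le1,\qquad 0\le v\le\tfrac12q^2(1-n^2).\tag{2.3}
$$

Outside the star $y/w=\alpha_A$ and $n$ are constant, and $(n\theta+\Phi)'=0$. Thus

$$
n\theta=-\Phi\qquad\text{in the exterior.}\tag{2.4}
$$

Wherever $\alpha\ne0$ we introduce $x=y/(\alpha w)$, which tends to $\alpha_A/\alpha_0$ at infinity. It satisfies the Riccati equation

$$
wx'=-\beta w^2x^2+(1-x)u-3(1+x)v .\tag{2.5}
$$

Finally, we measure the part of the star where $3p>\epsilon$ by

$$
Q_-(\ell)=\int_0^\ell N\,(3v-u)_+\,d\ell,\qquad \nu(\ell)=\int_0^\ell\frac{Q_-}{Nr^2}\,d\ell .\tag{2.6}
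$$

If $\sigma=\sup\,(3p-\epsilon)_+/(3p+\epsilon)\le1$, then $Q_-\le\sigma Q$ and $\nu(\infty)\le\sigma Z_c$.

### B. The bounds

For $1\le b\le14/5$ define

$$
\mathcal K(b)=1+\frac{2(2-S)^2}{9(S-1)},\qquad S=\sqrt{\frac{9-b}{2b}} .\tag{2.7}
$$

This function increases from $\mathcal K(1)=1$, through $\mathcal K(2)\simeq1.316$, to $\mathcal K(14/5)\simeq4.82$.

**Theorem.** *Consider a star such that $\beta_-\le\beta(\varphi)\le\beta_+$ for all values taken by $\varphi$, with $\beta_+\ge0$. Assume*

$$
\beta_+\,\nu(\infty)<1,\qquad\text{and set}\qquad \mu=\frac{Q_-(\infty)}{m_A\,[1-\beta_+\nu(\infty)]}.\tag{2.8}
$$

*In each of the following cases $\alpha_A=X\alpha_0$, where $X\ge-\mu$ and $X$ obeys the stated bound.*

*(a) If $\beta_-\ge-b$ with $1\le b\le14/5$, then*

$$
X\le\mathcal K(b).\tag{2.9}
$$

*(b) If $\beta_-\ge-1$, then*

$$
X\le\frac1{1+(1+\beta_-)Z_s}.\tag{2.10}
$$

*(c) If $\beta_-=-2-\gamma$ with $\gamma\ge0$, $\gamma Z_c<\frac34$ and $\gamma(Z_c-Z_s)\le\frac12$, then*

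$$
X\le\frac1{\frac34-\gamma Z_c}.\tag{2.11}
$$

Condition (2.8) holds automatically in two cases. If $\beta(\varphi)\le0$, we take $\beta_+=0$ and obtain $\mu\le\sigma\le1$. If $\epsilon\ge3p$ throughout the star, then $\mu=0$ for any $\beta_+$. In particular,

$$
|\alpha_A|\le\mathcal K(b)\,|\alpha_0|\quad\text{for every star, if }-b\le\beta(\varphi)\le0 .\tag{2.12}
$$

### C. Proof

If $\alpha$ vanishes at the centre, the linear homogeneous equations $\alpha'=\beta y$ and $(Nry)'=Nr\alpha(u-3v)$ give $\alpha\equiv y\equiv0$. Then $\alpha_A=\alpha_0=0$, and we may take $X=0$.

Otherwise we work on the largest interval, starting at the centre, on which $\alpha\ne0$. We shall bound $x$ there from both sides. Since $d\ln|\alpha|/d\Phi=\beta x$ and $\Phi$ has a finite range, $\alpha$ then vanishes neither at finite $\ell$ nor at infinity, and $X=x(\infty)$.

**Lower bound.** The function $P=Qx$ obeys

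$$
\frac{dP}{d\ell}=-\frac{\beta P^2}{Nr^2}+N(u-3v)\ \ge\ -\frac{\beta_+P^2}{Nr^2}-\frac{dQ_-}{d\ell}.
$$

Direct differentiation shows that $P_*=-Q_-/(1-\beta_+\nu)$ obeys the opposite inequality. Both functions are $O(r^3)$ at the centre, so Gronwall's lemma gives $P\ge P_*$. Thus $x$ is bounded below and $X\ge-\mu$.

**Comparison functions.** Choose constants $b$, $\gamma\ge0$ and $a_c$, with $\beta_-\ge-(b+\gamma)$. Inside the star set

$$
a=a_c-\gamma(\Phi+Z_c),\qquad D=a+b\theta,\qquad \hat D=a+bn\theta,\qquad \xi=1/D .
$$

We allow two choices:

- **(A)** $\gamma=0$, $1\le b\le14/5$ and $1/5\le a<1/\mathcal K(b)$.
- **(B)** $b=2$, and $1/4\le a\le3/4$ throughout the star.

Define

$$
f_1=1+\frac{\xi-1}{n},\qquad f_2=\frac1{\hat D},\qquad f=\min(f_1,f_2).
$$

We claim that $x\le f$ in the star. Introduce the operator

$$
\mathcal L[f]=wf'-(b+\gamma)w^2f^2+(f-1)u+3(f+1)v .
$$

By (2.5), $\mathcal L[x]\le0$. We now show that $\mathcal L[f]\ge0$ almost everywhere. Since

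$$
f_2-f_1=\frac{(1-n)(D\hat D-a)}{nD\hat D},
$$

we have $f=f_2$ where $D\hat D<a$, and $f=f_1$ where $D\hat D\ge a$. The derivative of $f$ agrees almost everywhere with that of the corresponding branch.

*The region $D\hat D<a$.* Equations (2.1) and (2.2) give

$$
(n\theta)'=\frac\theta q(u+3v)-w-\frac{4vw}{q^3}(\theta\cosh\theta-q).
$$

Using $a'=-\gamma w$ and $bn\theta f_2^2=f_2-af_2^2$, we find

$$
\mathcal L[f_2]=(af_2^2-1)u+3(1+af_2^2)v+\frac{4bf_2^2w^2v}{q^3}(\theta\cosh\theta-\sinh\theta).\tag{2.13}
$$

Here $\hat D^2\le D\hat D<a$, so $af_2^2>1$ and every term is non-negative.

*The region $D\hat D\ge a$.* For any function $f$ one has

$$
\mathcal L[f]=(wf)'+wf\cosh\theta-(b+\gamma)(wf)^2-u+3v .
$$

When we insert $wf_1=w+q(\xi-1)$, the density cancels:

$$
\begin{aligned}
\mathcal L[f_1]={}&v\left[6+4(\xi-1)\coth\theta-4b\xi^2\right]+bq^2(1-n)(2\xi-1+n)\\
&+\gamma q^2(1-n)\left[n-(\xi-1)^2\right].
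\end{aligned}\tag{2.14}
$$

The last term vanishes in case (A). In case (B) it is non-negative by (A3) of Appendix A.

The first line of (2.14) is affine in $v$, so it suffices to check the two ends of the range (2.3). At $v=0$ it is non-negative, because (A1) gives

$$
2\xi\ge\frac2{1+e^\theta}=1-\tanh\frac\theta2\ge1-n .
$$

At $v=\frac12q^2(1-n^2)$ it equals

$$
2q^2(1-n^2)\left\{\frac{3-b}2-(1-\xi)\left[\coth\theta-b\xi-bh\right]\right\},\qquad h=\frac n{1+n}.
$$

By (2.3), $\frac12(1-e^{-\theta})\le h\le\frac12$. This expression is therefore non-negative by (A2).

**Comparison.** Subtracting $\mathcal L[f]\ge0$ from $\mathcal L[x]\le0$ gives

$$
w(x-f)'\le\left[(b+\gamma)w^2(x+f)-u-3v\right](x-f).
$$

At the centre $\limsup x\le1$, because $u-3v\le u+3v$. On the other hand $f\ge\xi\to1/a_c>1$ there. Thus $x<f$ near the centre, and Gronwall's lemma proves the claim.

**Exterior.** Let $a_s$ be the surface value of $a$. The claim and (2.4) give $x\le1/(a_s+bZ_s)$ at the surface. Outside, $dx/d\Phi\le-\beta_-x^2$, and $\Phi$ runs from $-Z_s$ to $0$. Comparison with the solution of the corresponding equality yields

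$$
X\le\frac1{a_s+(b+\beta_-)Z_s},\tag{2.15}
$$

provided the denominator is positive.

In case (A) we let $a$ increase to $1/\mathcal K(b)$, which exceeds $1/5$. This proves (a), and the choice $b=1$ proves (b).

In case (B) we take $a_c=3/4$ and $\beta_-=-2-\gamma$. The hypotheses of (c) give $a_s\ge1/4$ and make the denominator equal to $\frac34-\gamma Z_c>0$. This proves (c). ∎

### D. How sharp are the bounds?

Let $k=\cosh\theta-1$ and $W=w(x-1)+2k$. Equations (2.2) and (2.5) give the exact identity

$$
\frac{d(NrW)}{d\ell}=-N\left[(\beta+\alpha^2)w^2x^2+w^2-k^2\right],\tag{2.16}
$$

and $NrW$ runs from $0$ to $m_A(X-1)$. This is a relation of virial type; compare Ref. [15].

For a weakly gravitating star, $x\to1$ and $k\ll w$. The identity then reduces to the known Nordtvedt effect [1,16],

$$
X\simeq1-2(1+\alpha_0^2+\beta_0)\,|E_{\rm grav}|/m_A .
$$

So $X>1$ occurs for any $\beta_0<-1$ when $\alpha_0$ is small. **In a quadratic theory with $\beta_0\le0$, the inequality $|\alpha_A|\le|\alpha_0|$ holds for all stars and all $\varphi_0$ if and only if $\beta_0\ge-1$.**

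To test the size of $\mathcal K$, take the limit $\alpha_0\to0$ with constant $\beta=-b$. Consider a core with $\epsilon=0$ and $p>0$, enclosed by a layer of very high density in which the pressure falls to zero.

In the core $s=1$ and $w=k$, so (2.16) gives $W\ge0$. As the layer becomes thin, $W$ and $\theta$ do not change across it, because their derivatives do not contain $u$. At the surface $w=q$ and $\theta=Z_s$, so $x\ge1-2\tanh(Z_s/2)$. Integrating through the exterior, for $2\tanh(Z_s/2)<1$, gives

$$
X\ge\left[\frac1{1-2\tanh(Z_s/2)}-bZ_s\right]^{-1}.\tag{2.17}
$$

The best possible constant in (2.9) therefore lies between the following values.

| $b$ | $Z_s$ used in (2.17) | lower limit | $\mathcal K(b)$ |
|---|---|---|---|
| 1.5 | 0.19 | 1.05 | 1.07 |
| 2 | 0.30 | 1.21 | 1.32 |
| 2.5 | 0.38 | 1.53 | 2.18 |
| 2.8 | 0.41 | 1.88 | 4.83 |

As $b\to1$ the two limits behave as $1+\frac14(b-1)^2$ and $1+\frac9{32}(b-1)^2$.

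For either sign of $\beta$, the same configurations have $W=O(Z_s^4)$, and hence $1/X=1+(1+\beta)Z_s+O(Z_s^2)$. The coefficient of $Z_s$ in (2.10) is thus optimal.

## III. Dipole radiation from inspiralling binaries

To leading order in the couplings, scalar dipole emission multiplies the rate of change of the orbital frequency by $1+B/V^2$. Here $V$ is the orbital velocity and [5,6]

$$
B=\frac5{96}(\alpha_A-\alpha_B)^2 .\tag{3.1}
$$

The corresponding $-1$PN coefficient of the Fourier phase is $\delta\hat\varphi_{-2}=-4B/7$.

Let $\bar X$ be the upper bound that the theorem gives for $X$. A black hole has $\alpha_B=0$, so for a neutron star–black hole binary

$$
(\alpha_A-\alpha_B)^2\le\max(\bar X,\mu)^2\,\alpha_0^2 .\tag{3.2}
$$

For two neutron stars, with $\bar X$ and $\mu$ the larger of the two respective values,

$$
(\alpha_A-\alpha_B)^2\le(\bar X+\mu)^2\,\alpha_0^2 .\tag{3.3}
$$

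In case (a) these ceilings involve neither the masses nor the equation of state, once we use $\mu\le1$ for $\beta\le0$, or $\mu=0$ for $\epsilon\ge3p$.

Dynamical scalarization [17], discovered after Ref. [5], could evade such ceilings, since each star is immersed in the field of its companion. Because (2.12) holds for every background field, it also controls this feedback.

Consider a quadratic theory with $-b\le\beta_0\le0$. We use the usual monopole approximation [17], in which star $A$, at separation $d$, responds statically to the field $\varphi_0-m_B\alpha_B/d$. With $\lambda=\mathcal K(b)\,b/d$, Eq. (2.12) gives

$$
|\alpha_A|\le\mathcal K|\alpha_0|+\lambda m_B|\alpha_B|,
$$

and likewise with $A\leftrightarrow B$. Therefore

$$
|\alpha_A|\le\mathcal K|\alpha_0|\,\frac{1+\lambda m_B}{1-\lambda^2m_Am_B}\qquad\text{if }\lambda^2m_Am_B<1 .\tag{3.4}
$$

Within this approximation, no equation of state allows dynamical scalarization at $d>\frac12b\,\mathcal K(b)\,M$, where $M=m_A+m_B$. This distance is about $1.3M$ for $b=2$, $2.7M$ for $b=2.5$, and $5.4M$ for $b=2.75$.

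## IV. Combining gravitational-wave, pulsar and solar-system tests

As in Ref. [5], we take $\varphi_0$ to be the same for all the systems considered.

The Cassini experiment [18] gives $\gamma_{\rm Edd}-1=(2.1\pm2.3)\times10^{-5}$. Since $\gamma_{\rm Edd}-1\simeq-2\alpha_0^2$, at two standard deviations

$$
\alpha_0^2<1.25\times10^{-5}.\tag{4.1}
$$

A pulsar $P$ with a white dwarf companion constrains $\alpha_P-\alpha_0$ through its own dipole radiation. The triple system PSR J0337+1715 constrains $\Delta\simeq\alpha_0(\alpha_P-\alpha_0)$. The more conservative of the two 95% limits in Ref. [19] is $|\Delta|<2.3\times10^{-6}$.

For $\beta_->-1$, set $\delta=(1+\beta_-)Z_s$ for each star. Suppose that the pulsar satisfies (2.8). Applying (2.10) to it gives

$$
|\alpha_P-\alpha_0|\ge|\alpha_0|\,\frac{\delta_P}{1+\delta_P}.
$$

Now apply (2.10) to any other star $A$ with $\epsilon\ge3p$, and neglect relative corrections of order $\alpha_0^2$ in $\Delta$. We obtain a direct comparison between the two kinds of tests:

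$$
|\alpha_A|\le\frac{1+\delta_P}{\delta_P(1+\delta_A)}\,|\alpha_P-\alpha_0|,\qquad
\alpha_A^2\le\frac{1+\delta_P}{\delta_P(1+\delta_A)^2}\,|\Delta| .\tag{4.2}
$$

The two stars need not even be made of the same matter.

The table below evaluates these formulas for the quadratic theories. It assumes $\epsilon\ge3p$, which for realistic equations of state holds up to a compactness of about $0.26$ [20]. For mixed binaries with $\beta_0\le-1$ that assumption is not needed.

Where a surface redshift enters, we assume radii of at most 14 km. This gives $Z_s\ge0.18$ for the $1.44\,m_\odot$ pulsar in J0337+1715, and $Z_s\ge0.14$ for inspiralling stars of at least $1.2\,m_\odot$.

| $\beta_0$ | $\bar X$ | ceiling on $(\alpha_A-\alpha_B)^2$ | data used |
|---|---|---|---|
| $-3.5$, for $Z_c\le0.4$ | 6.67 | $5.6\times10^{-4}$ | Cassini |
| $-2.8$ | 4.83 | $3.0\times10^{-4}$ | Cassini |
| $-2.75$ | 3.94 | $2.0\times10^{-4}$ | Cassini |
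| $-2.5$ | 2.18 | $5.9\times10^{-5}$ | Cassini |
| $-2$ | 1.32 | $2.2\times10^{-5}$ | Cassini |
| $-1$ | 1 | $1.3\times10^{-5}$ | Cassini |
| $0$ | 0.88 | $9.7\times10^{-6}$ | Cassini |
| $1$ | 0.79 | $5.4\times10^{-6}$ | J0337+1715 |
| $4$ | 0.59 | $1.7\times10^{-6}$ | J0337+1715 |

These ceilings can be compared with three gravitational-wave sensitivities.

- **GW170817** gives $B\le1.2\times10^{-5}$ [21], that is $(\alpha_A-\alpha_B)^2\le2.3\times10^{-4}$. This lies above the ceiling for all $\beta_0\ge-2.75$.
- **GW230529**, interpreted as a mixed binary, gives $|\delta\hat\varphi_{-2}|\lesssim8\times10^{-5}$ [22], that is $\alpha_A^2\lesssim2.7\times10^{-3}$. This is at least nine times the ceiling for all $\beta_0\ge-2.8$.
- **The fiducial binary** of Ref. [5], with masses $1.4\,m_\odot$ and $10\,m_\odot$, reaches $9.2\times10^{-4}\times10/(S/N)$ according to Eq. (3.10) of that paper. Even $S/N=100$ does not reach the ceiling for $\beta_0\ge-2.5$. For $\beta_0\ge-1$ one would need $S/N>700$.

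## V. Conclusions

The strong-field amplification of the scalar coupling has a bound that does not depend on the equation of state. For $-14/5\le\beta(\varphi)\le0$, every static spherical star obeys $|\alpha_A|\le\mathcal K|\alpha_0|$, with $\mathcal K$ given by (2.7). The same holds with positive $\beta$ allowed if $\epsilon\ge3p$. No such star amplifies the coupling at all when $\beta\ge-1$, and this threshold is optimal.

In this range the comparison of Ref. [5] no longer rests on a sample of stellar models. Phase transitions, thermal pressure or unexpected masses cannot lift the dipole signal above the ceilings of Secs. III and IV.

The result has definite limits:

- For $\beta_0<-14/5$ we need a bound on the central redshift, and we do not claim that $14/5$ is optimal.
- For positive $\beta_0$, stars with $3p>\epsilon$ in the core must satisfy (2.8). Some such condition is unavoidable [4].
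- For $\beta_0\le-1$ the ceiling comes from Cassini and not from pulsars.
- Rotation and the merger itself are not treated.
- For a specified equation of state, numerical integration gives tighter numbers.

The ceilings also give a target for future instruments [23]. In this range of theories, an inspiral test of dipole radiation gives new information only when its sensitivity falls below them, whatever neutron stars are made of.

## Appendix A: Three elementary inequalities

Let $\theta>0$, $1\le b\le14/5$ and $1/5\le a<a_*\equiv1/\mathcal K(b)$. Let $D=a+b\theta$ and $\xi=1/D$. These conditions cover both cases (A) and (B), since $1/\mathcal K(2)\simeq0.760$.

**First inequality.**

$$
D\le1+e^\theta .\tag{A1}
$$

For $b\le e$ this follows from $a\le1$ and $e\theta\le e^\theta$. For $e<b\le14/5$ we have $b\theta-e^\theta\le b(\ln b-1)<0.1$, while $a<0.77$.

**Second inequality.** For $\frac12(1-e^{-\theta})\le h\le\frac12$,

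$$
(1-\xi)\,G\le\frac{3-b}2,\qquad G\equiv\coth\theta-b\xi-bh .\tag{A2}
$$

We use the identity $1/\theta-b\xi=ab/[D(D-a)]$, and distinguish three cases.

*Case 1: $D\ge1$ and $\theta\ge\frac12\ln5$.* Here $\coth\theta\le\frac32$. By (A1), $\xi\ge\frac12e^{-\theta}$, so $\xi+h\ge\frac12$. Hence $G\le(3-b)/2$, and (A2) follows from $0\le1-\xi\le1$.

*Case 2: $D\ge1$ and $\theta\le\frac12\ln5$.* On this interval $\frac12(1-e^{-\theta})\ge\theta/3$, by concavity and the endpoint values $0.276>0.269$. So $bh\ge\theta/3\ge\coth\theta-1/\theta$, and

$$
(1-\xi)G\le\frac{ab\,(D-1)}{D^2(D-a)} .
$$

Set $c=(3-b)/(2b)=(S^2-1)/3$. From (2.7), $a_*=9(S-1)/[(S+1)(2S-1)]$. Expanding both sides verifies that

$$
cD^2(D-a_*)-a_*(D-1)=c\left(D-\frac3{S+1}\right)^2\left(D+\frac3{2S-1}\right)\ge0 .
$$

Since $a<a_*$, it follows that $a(D-1)\le cD^2(D-a)$. Thus $(1-\xi)G\le bc=(3-b)/2$.

*Case 3: $D<1$.* Use $\coth\theta\ge1/\theta$, $h\le\frac12$, and $a/(D-a)\ge1/(5D-1)$, which follows from $a\ge1/5$. Then

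$$
(1-\xi)G\le\frac b2\,\frac{(1-D)(5D^2-D-2)}{D^2(5D-1)} .
$$

The last fraction is below $1/14$, because

$$
D^2(5D-1)-14(1-D)(5D^2-D-2)=\left(D-\tfrac56\right)^2(75D+40)+\tfrac7{12}D+\tfrac29>0 .
$$

Finally, $b/28\le(3-b)/2$ for $b\le14/5$.

**Third inequality.** Let $b=2$, $\frac14\le a\le\frac34$, $n\ge\tanh(\theta/2)$ and $D(a+bn\theta)\ge a$. Then

$$
n\ge(\xi-1)^2 .\tag{A3}
$$

Suppose first that $D\le1$. The last hypothesis gives $n\ge a(\xi-1)/(D-a)$. Moreover $a/(D-a)\ge\xi-1$, since this is equivalent to $a\ge D(1-D)$, which holds for $a\ge\frac14$. This proves (A3).

Suppose next that $D>1$. Then $D\le D_+\equiv\frac34+2\theta$ and $\theta>\frac18$. It suffices to show that $\tanh(\theta/2)\ge(1-1/D_+)^2$, which is equivalent to

$$
e^\theta-2\theta\ge\frac14+\frac1{1+8\theta}.
$$

For $\frac18\le\theta\le\frac14$, the left side is at least $1-\theta\ge\frac34$, and the right side is at most $\frac34$. For $\theta\ge\frac14$, the left side is at least $2-2\ln2>0.61$, and the right side is at most $\frac7{12}$.

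## Appendix B: Several scalar fields

Consider a tensor-multi-scalar theory [1] with any Riemannian metric on field space. Suppose that the covariant Hessian of $\ln A$ has operator norm at most $\bar b$, and that $\epsilon\ge3p$. Then the upper bounds (a)–(c) hold for $\|\alpha_A\|/\|\alpha_0\|$, with $\beta_-=-\bar b$.

Indeed, the metric equations are unchanged, with $y^2$ replaced by $\|y\|^2$. The scalar equation and the bound on the Hessian give, almost everywhere,

$$
\|y\|'\le-(s+w)\|y\|+\|\alpha\|(u-3v),\qquad \|\alpha\|'\ge-\bar b\,\|y\| .
$$

The non-negative function $x=\|y\|/(w\|\alpha\|)$ therefore obeys

$$
wx'\le\bar b\,w^2x^2+(1-x)u-3(1+x)v .
$$

This inequality, together with (2.1)–(2.4), is all that the proof of the upper bounds uses. Finally, $d\ln\|\alpha\|/d\Phi\ge-\bar bx$ prevents $\alpha$ from vanishing if it is nonzero at the centre.
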